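# The Wang–Landau algorithm reaches the flat histogram criterion up to a sharp critical step size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacob and Ryder proved that the Wang–Landau algorithm meets the flat histogram criterion in finite time when the proposal density is bounded below, the acceptance ratio is bounded and, for more than two bins, the desired frequencies are rational. We treat an arbitrary irreducible Metropolis–Hastings kernel and arbitrary frequencies $\phi$. The visit frequencies converge almost surely to $\phi$ whenever the step size is at most $\gamma_c=\Lambda\phi_{\min}/(1-\|\phi\|^2)$, where $\Lambda$ is a rate of entropy production in the tails of the unpenalized kernel. Below $\gamma_c$, the mean error has the optimal order $1/t$. The threshold is infinite on finite spaces, for uniformly ergodic kernels and for Gaussian random walks on Gaussian targets. It is sharp: above it, we construct geometrically ergodic kernels for which, with positive probability, the criterion is never met.

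*Keywords:* Wang–Landau algorithm, flat histogram, adaptive Markov chain Monte Carlo, entropy production.

## 1. Introduction and notation

Let $\pi$ be a distribution that we wish to sample, on a standard Borel space $\mathcal X$ with a $\sigma$-finite reference measure $\mu$. We also write $\pi$ for its density. We discard the points where this density vanishes, and count proposals to them as rejections. Given a proposal density $Q$, put
$$r(x,y)=\frac{\pi(y)Q(y,x)}{\pi(x)Q(x,y)},$$
with $r(x,y)=0$ if $Q(x,y)=0$. The Metropolis–Hastings (MH) kernel $K$ proposes $y\sim Q(x,\cdot)$ and accepts it with probability $1\wedge r(x,y)$. We denote its off-diagonal part by $K^\circ(x,A)=K(x,A\setminus\{x\})$.

Split $\mathcal X$ into $d\ge2$ bins $\mathcal X_1,\dots,\mathcal X_d$, and let $J(x)$ be the index of the bin containing $x$. For a vector $h\in\mathbb R^d$ of log penalties, let $K_h$ be the kernel with proposal $Q$ and acceptance probability
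$$1\wedge r(x,y)e^{h(J(x))-h(J(y))}.$$
It is reversible for the unnormalized measure $\pi_h(dx)=e^{-h(J(x))}\pi(dx)$.

The algorithm of Wang and Landau (2001) adjusts $h$ along the run, in order to visit the bins with prescribed frequencies $\phi_1,\dots,\phi_d>0$ summing to one. Its step size is lowered only when the observed frequencies are close to $\phi$. This is the flat histogram (FH) criterion, and the algorithm stalls if it is never met. We write $\phi_{\min}=\min_i\phi_i$ and $\|\phi\|^2=\sum_i\phi_i^2$, and $e_1,\dots,e_d$ for the standard basis of $\mathbb R^d$.

Jacob and Ryder (2014) showed that FH is met in finite time if $\mathcal X$ is compact, $Q$ is bounded below on $\mathcal X\times\mathcal X$, $r$ is bounded above and below and, when $d>2$, $\phi$ is rational. They expected these hypotheses to be removable. The bound on $Q$ excludes local moves, such as the single spin flips used by Wang and Landau. Atchadé and Liu (2010) had obtained finiteness for their version of the algorithm under conditions on the whole family of penalized kernels. Fort et al. (2015) proved convergence with a deterministic decreasing step size, again with $Q$ bounded below.

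More is known at a fixed step size for some special models. Jourdain, Lelièvre and Zitt (2021) proved exponential ergodicity of a continuous-time analogue on a path, with one state per bin. When the bin is drawn afresh from the penalized law at each step, McNulty and Raban (2026) obtained errors $O(1/t)$ in mean and $O(\log t/t)$ almost surely, and Ding and Anantharam (2026) obtained uniform exponential moments. The latter authors also treat a different walk on finite graphs, in which edges are penalized.

We allow arbitrary bins and any irreducible MH kernel, and our only quantitative hypothesis concerns the single kernel $K$. Section 2 states the results. Section 3 proves that FH is met up to the critical step size, and Section 4 shows that it can fail beyond. Section 5 bounds the threshold for standard samplers, and Section 6 discusses the scope of the results.

## 2. The algorithm and its critical step size

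### 2.1. The flat histogram schedule

Between two occurrences of FH the step size $\gamma>0$ is constant, and the algorithm is
$$X_t\sim K_{h_{t-1}}(X_{t-1},\cdot),\qquad h_t=h_{t-1}+\gamma\,(e_{J(X_t)}-\phi).\tag{1}$$
We take $h_0$ deterministic. Only differences of log penalties matter, so we assume throughout that their coordinates sum to zero. With $\nu_t(i)=\#\{1\le s\le t:X_s\in\mathcal X_i\}$, we have
$$h_t=h_0+\gamma(\nu_t-t\phi).\tag{2}$$
FH with precision $c>0$ holds at time $t$ if $\max_i|\nu_t(i)/t-\phi_i|<c$. Let $T_c$ be the first such time. At that time, the full algorithm resets the counts and starts a new stage with the next step size of its schedule.

### 2.2. Results

We make two assumptions throughout.

**Assumption 1.** $\pi(\mathcal X_i)>0$ for every $i$.

**Assumption 2.** $K$ is $\pi$-irreducible: $\sum_{k\ge1}K^k(x,A)>0$ for all $x$ whenever $\pi(A)>0$.

We call a set $S$ *petite* if $\pi(S)>0$ and there are $L\ge1$, $\delta>0$ and a probability measure $m$ such that
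$$\sum_{k=1}^LK^k(x,\cdot)\ge\delta\, m\qquad(x\in S).\tag{3}$$
Let $\Lambda=\Lambda(K)\in[0,\infty]$ be the supremum of the $\lambda\ge0$ for which there are a petite set $S$ and a bounded measurable $u:\mathcal X^2\to\mathbb R$ such that, for all $x\notin S$,
$$\int K^\circ(x,dy)\,u(x,y)\ge\lambda,\qquad \int K^\circ(x,dy)\big(e^{u(y,x)}-1\big)\le0.\tag{4}$$
In particular $\Lambda=\infty$ if $\mathcal X$ is petite.

For example, take a chain on $\mathbb N$ that steps towards the origin with probability $a$ and away from it with probability $b<a$. The choice $u=\pm\log(a/b)$ gives $\lambda=(a-b)\log(a/b)$, which is the mean increase of $\log\pi$ in one step.

The critical step size is
$$\gamma_c=\frac{\Lambda\,\phi_{\min}}{1-\|\phi\|^2}.$$
For uniform frequencies it equals $\Lambda/(d-1)$.

**Theorem 1.**

(i) *If $\gamma\le\gamma_c$, then $\nu_t/t\to\phi$ almost surely, from every initial state.*

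(ii) *Let $\gamma<\gamma_c$. Suppose that $X_0$ has a bounded density with respect to $\pi$, or that $X_0$ is deterministic and $Q$ is bounded. Then there are $C,\alpha>0$ such that*
$$\mathbb P\Big(\max_i|\nu_t(i)-t\phi_i|\ge z\Big)\le Ce^{-\alpha z}\qquad\text{for all }t\ge1,\ z\ge0.$$

**Corollary 2.** *If $\gamma\le\gamma_c$, then almost surely, for every $c>0$, FH holds at all sufficiently large times. If no step size of the schedule exceeds $\gamma_c$, every stage of the full algorithm ends almost surely. Under the hypotheses of Theorem 1(ii),*
$$\mathbb P(T_c>t)\le Ce^{-\alpha ct},$$
*so that $\mathbb E\,T_c=O(1/c)$ as $c\to0$. Moreover, $\nu_t/t-\phi$ is then $O(1/t)$ in mean and $O(\log t/t)$ almost surely.*

The threshold cannot be raised, for any $d$, $\phi$ or finite positive value of $\Lambda$.

**Theorem 3.** *Let $d\ge2$, $\phi$ and $\lambda\in(0,\infty)$ be given, and let $\gamma>\lambda\phi_{\min}/(1-\|\phi\|^2)$. There are a countable space with $d$ nonempty bins, an irreducible and geometrically ergodic MH kernel with $\Lambda(K)\ge\lambda$, and $c>0$ such that, for $h_0=0$ and $X_0\sim\pi$,*
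$$\mathbb P(T_c=\infty)>0.$$

Thus FH is guaranteed for all kernels with $\Lambda(K)\ge\lambda$ **if and only if** $\gamma\le\lambda\phi_{\min}/(1-\|\phi\|^2)$. Taking $\lambda$ small shows that no positive step size works for all geometrically ergodic kernels, even with two bins.

## 3. Proof when $\gamma\le\gamma_c$

Define
$$M(h)=\max_ih(i),\qquad\Delta(h)=M(h)-\min_ih(i),\qquad p(x,h)=e^{h(J(x))-M(h)},$$
and put $M_t=M(h_t)$ and $p_t=p(X_t,h_t)$. Thus $p_t=1$ exactly when the chain is in a most penalized bin. We have $0\le M(h)\le\Delta(h)$ and $\min_ih(i)\ge-(d-1)M(h)$. Each difference $h_t(i)-h_t(j)$ changes by at most $2\gamma$ per step.

The idea of the proof is as follows. For $M_t$ to grow, the chain must spend a fraction $\phi_{\min}$ of its time in a most penalized bin. When $\Delta(h_t)$ is large it can only do so outside petite sets, where each such step produces entropy at least $\Lambda$. The updates of the penalties can pay for only $\gamma(1-\|\phi\|^2)$ units of entropy per step.

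**Lemma 4.**

(a) *$K_h(x,\cdot)\ge p(x,h)K^\circ(x,\cdot)$, and the measure $\pi_h(dx)p(x,h)K^\circ(x,dy)$ is symmetric.*

(b) *$p(X_t,h_{t-1})\le p_t$.*

(c) *$M_t\le M_{t-1}-\gamma\phi_{\min}+\gamma\mathbf 1\{p_t=1\}$.*

*Proof.* For (a), the acceptance probability is at least $1\wedge(pr)\ge p\,(1\wedge r)$, and the measure in question is $e^{-M(h)}\pi(dx)K^\circ(x,dy)$. For (b), the update increases $h(J(X_t))-h(i)$ for each $i\ne J(X_t)$. For (c), every coordinate other than $J(X_t)$ decreases by at least $\gamma\phi_{\min}$, and that one increases by at most $\gamma(1-\phi_{\min})$. ∎

An inequality like (c) is also the starting point of Ding and Anantharam (2026).

Let $\mathbb P_h$ be the law of (1) with $X_0\sim\pi$ and $h_0=h$. We say that events $E_n$ hold *typically* if there is $\beta>0$ such that
$$\mathbb P_h(E_n^c)\le\beta^{-1}e^{-\beta n}\qquad\text{for all $n\ge1$ and all $h$ with }\Delta(h)\le\beta n.$$
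This property is stable under finite intersections. In proving it we may assume that $n$ is large and that $\Delta(h_0)/n$ is small.

### 3.1. An entropy inequality

Put
$$W_n=\gamma\sum_{t=1}^n\big(1-\phi_{J(X_t)}\big)+h_0(J(X_0))-h_n(J(X_n)).$$
By (2), $W_n\le2\gamma n+\Delta(h_0)$, and
$$W_n=\gamma(1-\|\phi\|^2)\,n-\phi\cdot(h_n-h_0)+h_0(J(X_0))-h_n(J(X_n)).\tag{5}$$
The next lemma adapts the time reversal argument behind the work identities of Jarzynski (1997) and Crooks (1998). It pairs a forward and a backward estimate, in the spirit of Lyons and Zheng (1988).

**Lemma 5.** *Let $u(x,y,h)$ be bounded and measurable, and set*
$$F(x,h)=\int K^\circ(x,dy)\,u(x,y,h),\qquad B(y,h)=\int K^\circ(y,dx)\big(e^{u(x,y,h)}-1\big).$$
*For every $\eta>0$, typically*
$$\sum_{t=0}^{n-1}p_tF(X_t,h_t)\le\sum_{t=1}^n(pB)(X_t,h_{t-1})+W_n+\eta n.$$

*Proof.* By Lemma 4(a), we can attach a mark $\xi_{t+1}\in\{0,1\}$ to each transition so that, given the past, the event $\{\xi_{t+1}=1,\ X_{t+1}\in dy\}$ has probability $p_tK^\circ(X_t,dy)$. Put $v_{t+1}=\xi_{t+1}u(X_t,X_{t+1},h_t)$, $Y_0=e^{-h_0(J(X_0))}$ and
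$$Y_{t+1}=Y_t\exp\Big(v_{t+1}-(pB)(X_{t+1},h_t)-\gamma\big(1-\phi_{J(X_{t+1})}\big)\Big).$$
We claim that, for all $t$ and $g$,
$$\mathbb E\big[Y_t;\ h_t=g,\ X_t\in\cdot\,\big]\le\pi_g.\tag{6}$$

This is clear for $t=0$. Assume it at time $t$. On $\{h_t=g\}$, the next transition weighted by $e^{v_{t+1}}$ has the nonnegative kernel
$$K_g(x,dy)+p(x,g)K^\circ(x,dy)\big(e^{u(x,y,g)}-1\big).$$
By the invariance of $\pi_g$ and Lemma 4(a), this kernel maps $\pi_g$ to $(1+(pB)(y,g))\,\pi_g(dy)$. Multiplying by $e^{-(pB)(y,g)}$ leaves a measure bounded by $\pi_g$. For $y\in\mathcal X_i$, the new penalty $g'=g+\gamma(e_i-\phi)$ determines $g$, and $e^{-\gamma(1-\phi_i)}\pi_g(dy)=\pi_{g'}(dy)$. This proves (6) at time $t+1$.

By (2), $h_n$ takes at most $(n+1)^d$ values. Hence (6) gives
$$\mathbb E\exp\Big(\sum_{t=1}^nv_t-\sum_{t=1}^n(pB)(X_t,h_{t-1})-W_n\Big)=\mathbb E\big[Y_ne^{h_n(J(X_n))}\big]\le(n+1)^d.$$
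By Markov's inequality, the exponent on the left is typically at most $\eta n/2$. Finally, $v_{t+1}-p_tF(X_t,h_t)$ is a bounded martingale difference. By Azuma's inequality, typically $\sum_{t<n}p_tF(X_t,h_t)\le\sum_{t=1}^nv_t+\eta n/2$. ∎

### 3.2. Behavior inside a petite set

The two lemmas of this subsection hold for every $\gamma$.

**Lemma 6.** *For every petite set $S$ and every $\eta>0$, there is $R>0$ such that typically*
$$\sum_{t=0}^np_t\,\mathbf 1\{X_t\in S,\ \Delta(h_t)\ge R\}\le\eta n.$$

*Proof.* Fix a bin $j$. By (3) and Assumptions 1 and 2, there are $\ell\ge1$ and $\delta'>0$ such that, from any point of $S$, the chain with kernel $K$ visits $\mathcal X_j$ within $\ell$ steps with probability greater than $\ell\delta'$. Define
$$S_0=\mathcal X_j,\qquad S_k=S_{k-1}\cup\{x:K(x,S_{k-1})\ge\delta'\}.$$
By induction, from $x\notin S_k$ that chain visits $\mathcal X_j$ within $k$ steps with probability at most $k\delta'$. Hence $S\subset S_\ell$. Put
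$$N_k(R)=\sum_{t=0}^np_t\,\mathbf 1\{X_t\in S_k,\ M_t-h_t(j)\ge R\}.$$
We show by induction on $k$ that, for every $\eta>0$, there is $R$ such that typically $N_k(R)\le\eta n$. For $k=0$ this follows from $N_0(R)\le(n+1)e^{-R}$.

For $k\ge1$ and $A>0$, apply Lemma 5 to
$$u(x,y,h)=A\,\mathbf 1\{x\notin S_{k-1},\ y\in S_{k-1},\ M(h)-h(j)\ge R\}.$$
Here $F\ge0$, and $F(x,h)\ge A\delta'$ if $x\in S_k\setminus S_{k-1}$ and $M(h)-h(j)\ge R$. Also
$$B(y,h)\le e^A\,\mathbf 1\{y\in S_{k-1},\ M(h)-h(j)\ge R\}.$$
Using Lemma 4(b) and $W_n\le2\gamma n+\Delta(h_0)$, we find that typically
$$A\delta'\big(N_k(R)-N_{k-1}(R)-1\big)\le e^AN_{k-1}(R-2\gamma)+(2\gamma+2)n.$$
First choose $A$ so that $(2\gamma+2)/(A\delta')\le\eta/3$. Then choose $R$, by the induction hypothesis, so that typically
$$\Big(1+\frac{e^A}{A\delta'}\Big)N_{k-1}(R-2\gamma)\le\frac{\eta n}3.$$
Since $N_{k-1}$ is nonincreasing in $R$, this completes the induction.

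If $\Delta(h_t)\ge R$, then $M_t-h_t(j)\ge R$ for some $j$. The lemma follows by taking $k=\ell$, replacing $\eta$ by $\eta/d$ and summing over $j$. ∎

Visits to $S$ with $\Delta(h_t)<R$ will let us restart the estimates. Put $R'=R+2\gamma L$, with $L$ as in (3). Given deterministic sets $D_t\subset\mathcal X$, call a time $t\ge1$ *fresh* if $\Delta(h_t)\le R'$ and $X_t\notin D_t$.

**Lemma 7.** *Let $\varrho=\delta\pi(S)/(2L(L+1))$, and suppose that $\pi(D_t)\le\varrho$ for all $t$. For every $\eta>0$, typically either some time in $\{1,\dots,n\}$ is fresh, or*
$$G_n:=\#\{0\le t\le n:X_t\in S,\ \Delta(h_t)<R\}\le\eta n.$$
*The constant $\beta$ does not depend on the sets $D_t$.*

*Proof.* Integrating (3) against $\pi$ gives $\delta\pi(S)\,m\le L\pi$. Suppose that $t\ge1$, $X_t=x\in S$ and $\Delta(h_t)<R$. The set $D=D_t\cup\dots\cup D_{t+L}$ has $m(D)\le1/2$. Since $K\le K^\circ+I$, (3) gives
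$$\sum_{k=0}^L(K^\circ)^k(x,D^c)\ge\frac{\delta}{L2^{L+1}}.$$
For $t\le s\le t+L$ we have $\Delta(h_s)\le R'$, and so $K_{h_s}\ge e^{-R'}K^\circ$. Therefore, given the past, one of the times $t,\dots,t+L$ is fresh with probability at least
$$\delta_1=\frac{e^{-R'L}\,\delta}{L(L+1)2^{L+1}}.$$
Select such times $t$ successively, each one being the first that comes more than $L$ steps after the previous one. If $G_n>\eta n$, at least $(\eta n-L-1)/(L+1)$ of them lie in $[1,n-L]$. By the strong Markov property, the probability that $G_n>\eta n$ and no time up to $n$ is fresh is at most $(1-\delta_1)^{\eta n/(L+1)-1}$. ∎

### 3.3. A tail bound for the largest penalty

**Lemma 8.** *Suppose that $\gamma\le\gamma_c$ and $\zeta>0$, or that $\gamma<\gamma_c$ and $\zeta=0$. There are $C,\alpha>0$ such that*
$$\mathbb P_h(M_n\ge z+\zeta n)\le Ce^{-\alpha z}$$
*for all $n$, all $h$ and all $z\ge C(1+\Delta(h))$.*

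*Proof.* Since $1-\|\phi\|^2=\sum_i\phi_i(1-\phi_i)\ge(d-1)\phi_{\min}$, we have $\Lambda/\gamma\ge d-1$. We can therefore choose $\lambda<\Lambda$ and $\eta>0$ with
$$\lambda/\gamma\ge d-\tfrac32,\qquad\gamma(1-\|\phi\|^2)-\lambda\phi_{\min}+5\eta\le\zeta/2.\tag{7}$$
Take $S$ and $u$ as in (4), and put $U=\lambda+\|u\|_\infty+e^{\|u\|_\infty}$. Let $R$ be given by Lemma 6 with $\eta/U$ in place of $\eta$.

*Step 1: runs without fresh times.* We show that typically, uniformly over the sets $D_t$ allowed in Lemma 7, the following event does not occur:
$$\{\text{no time in }\{1,\dots,n\}\text{ is fresh},\ \ p_n=1,\ \ M_n\ge\zeta n\}.\tag{8}$$
By (4), $F\ge\lambda-(\lambda+\|u\|_\infty)\mathbf 1_S$ and $B\le e^{\|u\|_\infty}\mathbf 1_S$. Apply Lemma 5 together with Lemma 4(b), and then Lemmas 6 and 7 with $\eta/U$. Typically, if no time up to $n$ is fresh,
$$\lambda\sum_{t=0}^{n-1}p_t\le U\sum_{t=0}^np_t\mathbf 1_S(X_t)+W_n+\eta n\le W_n+3\eta n.$$
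On the other hand, Lemma 4(c) gives
$$\sum_{t=0}^{n-1}p_t\ge\phi_{\min}n+\frac{M_n-M_0}{\gamma}-1.$$
If $p_n=1$, then $h_n(J(X_n))=M_n$, and (5) gives
$$W_n\le\gamma(1-\|\phi\|^2)n+(d-2)M_n+2M_0.$$
Combining these three inequalities with (7), we obtain
$$\tfrac12M_n\le\Big(\frac\lambda\gamma-d+2\Big)M_n\le\Big(\frac\zeta2-2\eta\Big)n+\lambda+\Big(2+\frac\lambda\gamma\Big)M_0.$$
For $n$ large and $M_0/n$ small, this forces $M_n<\zeta n$, as claimed. Let $\beta$ be the resulting constant.

*Step 2: the last fresh time.* Under $\mathbb P_h$, the law of $X_t$ has a density $f_t$ with respect to $\pi$. Take $D_t=\{f_t>1/\varrho\}$, so that $\pi(D_t)\le\varrho$. For all $s\ge1$ and $g$,
$$\mathbb P_h(s\text{ is fresh},\ h_s=g,\ X_s\in\cdot\,)\le\pi/\varrho.\tag{9}$$
By (2), for each $s$ the left side is nonzero for at most $(2R'/\gamma+1)^d$ values of $g$.

Suppose that $p_n=1$ and $M_n\ge z+\zeta n$. Let $s$ be the last fresh time up to $n$, with $s=0$ if there is none. Then $M_s\le\Delta(h_s)\le R'\vee\Delta(h)$ and $M_n\le M_s+\gamma(n-s)$. If $z\ge C(1+\Delta(h))$ with $C$ large, it follows that $n-s\ge z/(2\gamma)$ and $\Delta(h_s)\le\beta(n-s)$.

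The process restarted at time $s$ realizes (8) at time $n-s$, for the shifted sets $D_{s+t}$. By the Markov property, (9) and Step 1,
$$\mathbb P_h(p_n=1,\ M_n\ge z+\zeta n)\le C_1\sum_{k\ge z/(2\gamma)}e^{-\beta k}\le C_2e^{-\alpha z},\tag{10}$$
where $\alpha=\beta/(2\gamma)$.

*Step 3: removing the condition $p_n=1$.* Suppose that $M_n\ge z+\zeta n>M_0$. By Lemma 4(c), there is a last time $s\in\{1,\dots,n\}$ with $p_s=1$, and
$$M_s\ge z+\gamma\phi_{\min}(n-s)+\zeta s.$$
Apply (10) at time $s$, with $z+\gamma\phi_{\min}(n-s)$ in place of $z$, and sum the geometric series over $s$. ∎

### 3.4. Conclusion: proof of Theorem 1 and Corollary 2

*Proof of Theorem 1.* (i) Take $z=\zeta n$ in Lemma 8 and apply the Borel–Cantelli lemma. As $\zeta>0$ is arbitrary, $M_n/n\to0$ almost surely under $\mathbb P_h$. Hence $h_n/n\to0$, and $\nu_n/n\to\phi$ by (2). The same holds whenever the law of $X_0$ is absolutely continuous with respect to $\pi$.

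Now let $X_0=x$, and let $\sigma$ be the first time at which the chain leaves $x$. The assumptions give $K^\circ(x,\mathcal X)>0$. By Lemma 4(a) and (b),
$$\mathbb P(\sigma>k)\le\big(1-p_0K^\circ(x,\mathcal X)\big)^k.$$
On $\{\sigma=k\}$, the penalty $h_k$ takes at most $d$ values, and the law of $X_k$ is absolutely continuous because $Q$ is a density. Restarting at time $k$ proves (i).

(ii) By (2), it is enough to bound the tail of $M_t$. If $X_0$ has a bounded density, Lemma 8 with $\zeta=0$ does so. If $X_0=x$ and $Q$ is bounded, then for $y\neq x$
$$K_g(x,dy)\le e^{\Delta(g)}\,\frac{\sup Q}{\pi(x)}\,\pi(dy).$$
So on $\{\sigma=k\}$ the law of $X_k$ is at most $C'e^{2\gamma k}\pi$, and $\Delta(h_k)\le\Delta(h_0)+2\gamma k$. Take $\epsilon$ small and $z$ large. If $\sigma\le\epsilon z$, then $M_t<z$ for $t\le\sigma$, and Lemma 8 applies from time $\sigma$ on. Thus
$$\mathbb P(M_t\ge z)\le\mathbb P(\sigma>\epsilon z)+\sum_{k\le\epsilon z}d\,C'e^{2\gamma k}\,Ce^{-\alpha z},$$
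which decays exponentially in $z$, uniformly in $t$. ∎

*Proof of Corollary 2.* The first statement is Theorem 1(i). Since it holds from every initial state, the strong Markov property gives the second. The remaining bounds follow from Theorem 1(ii): take $z=ct$, integrate in $z$, and apply the Borel–Cantelli lemma with $z=2\alpha^{-1}\log t$, respectively. ∎

Above the threshold, the frequencies can only go wrong if the chain spends a positive fraction of its time outside every petite set.

**Proposition 9.** *For every $\gamma>0$, every initial state and every petite set $S$, almost surely*
$$\limsup_{n\to\infty}\ \max_i\Big(\frac{\nu_n(i)}n-\phi_i\Big)\le\limsup_{n\to\infty}\frac{\#\{t\le n:X_t\notin S\}}n.$$

*Proof.* As above, it is enough to work under $\mathbb P_h$. Given $\eta$, take $R$ from Lemma 6. Apply Lemma 4(c) from the last time $s\le n$ with $\Delta(h_s)<R$, or from time $0$ if there is none. Almost surely, for all large $n$,
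$$M_n\le R\vee M_0+\gamma\eta n+\gamma\,\#\{t\le n:X_t\notin S\}.$$
Use (2) and let $\eta\to0$. ∎

## 4. Failure above the threshold

We prove Theorem 3. The chain will run through a sequence of ever longer paths, whose durations give bin 1 too large a share of the time. The target is tuned so that the penalties never obstruct the passage from one path to the next.

### 4.1. Construction

Label the bins so that $\phi_1=\phi_{\min}$. Put $a=1/4$, and choose $b\in(0,a)$ with $(a-b)\log(a/b)=\lambda$. Put $\phi'=(1-\epsilon)\phi+\epsilon e_1$. By the hypothesis on $\gamma$, we can fix $\epsilon\in(0,1)$ so small that
$$\kappa:=\lambda\phi_1'-\gamma\sum_i\phi_i'(1-\phi_i)+\gamma\epsilon<0.\tag{11}$$
Let $k_0\equiv1\pmod d$ be large. Constants in $O(\cdot)$ will not depend on $k_0$. For $k\ge k_0$, define a bin, a nominal duration, and nominal counts and penalties by
$$j_k=1+(k\bmod d),\qquad \bar\tau_k=\phi'_{j_k}k^6,$$
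$$\bar\nu_k=k_0^7e_1+\sum_{k_0\le l<k}\bar\tau_l\,e_{j_l},\qquad\bar h_k=\gamma\Big(\bar\nu_k-\phi\sum_i\bar\nu_k(i)\Big).$$
With $s_k=(k^7-k_0^7)/(7d)$, we have
$$\bar\nu_k=k_0^7e_1+s_k\phi'+O(k^6),\qquad\bar h_k=\gamma(k_0^7+\epsilon s_k)(e_1-\phi)+O(k^6).\tag{12}$$

The state space consists of a root $o\in\mathcal X_1$ and, for each $k\ge k_0$, a path $(k,1),\dots,(k,n_k)$ contained in $\mathcal X_{j_k}$. Paths are of two kinds.

| | slide ($j_k=1$) | clock ($j_k\ne1$) |
|---|---|---|
| length $n_k$ | $\lceil(a-b)\bar\tau_k\rceil+k$ | $k^5$ |
| forward probability $a_k$ | $a$ | $k^5/\bar\tau_k$ |
| backward probability $b_k$ | $b$ | $k^{-8}$ |
| exit points | the last $k$ points | the last point |
| points linked to $o$ | the last point | all points |

The proposals from the paths are as follows.

- Within path $k$, the next point is proposed with probability $a_k$ and the previous one with probability $b_k$, when they exist.
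- Each exit point of path $k$ proposes $(k+1,1)$ with probability $a_k$. The point $(k+1,1)$ proposes each of these exit points with probability $k^{-9}$.
- Each point linked to $o$ proposes $o$ with probability $1/4$.
- With the remaining probability, which is at least $1/4$ for large $k_0$, a point proposes itself.

Define unnormalized weights by $\pi(k_0,1)=1$, $\pi(k,i+1)=(a_k/b_k)\,\pi(k,i)$ and
$$\pi(k+1,1)=\pi(k,n_k)\exp\big(\bar h_{k+1}(j_{k+1})-\bar h_{k+1}(j_k)+k^{11/2}\big).\tag{13}$$

These weights are summable. Indeed, $y_k=\log\pi(k,1)-\bar h_k(j_k)$ satisfies
$$y_{k+1}-y_k=(n_k-1)\log(a_k/b_k)-\gamma(1-\phi_{j_k})\bar\tau_k+k^{11/2}.$$
The first term is $\lambda\bar\tau_k+O(k)$ for a slide and $O(k^5\log k)$ for a clock. Summing, and using (11) and (12), we get
$$\max_i\log\pi(k,i)\le\kappa s_k+o(k^7)\qquad(k\to\infty),$$
whereas $n_k=O(k^6)$.

Finally, set $\pi(o)=\sum_{x\ne o}\pi(x)$ and normalize. Put $Q(o,x)=\pi(x)Q(x,o)/\pi(o)$ for $x\ne o$, which leaves $Q(o,o)\ge3/4$. By construction, $r=1$ for moves within a path and for moves to or from $o$.

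### 4.2. Properties of the kernel

Every point communicates with $o$, so $K$ is irreducible. The set $S$ formed by $o$ and the points linked to it is petite, because $K(x,o)\ge1/4$ on $S$.

Let $u=\log(a/b)$ on forward moves within slides, $u=-\log(a/b)$ on backward moves within slides, and $u=0$ elsewhere. At an interior point of a slide, the two integrals in (4) are
$$(a-b)\log(a/b)=\lambda\qquad\text{and}\qquad a(b/a-1)+b(a/b-1)=0.$$
At its first point they are $a\log(a/b)>\lambda$ and $b-a<0$. Hence $\Lambda(K)\ge\lambda$.

Now let $A$ be a set not containing $o$. Each clock point of $A$ leaves $A$ with probability at least $1/4$. So does the last point of $A$ in any slide, and that point carries at least a fraction $1-b/a$ of the mass of $A$ in the slide. Thus
$$\sum_{x\in A}\pi(x)K(x,A^c)\ge\tfrac14(1-b/a)\,\pi(A).$$
A reversible kernel with positive conductance has a spectral gap (Lawler and Sokal, 1988). Since $K(x,x)\ge1/4$, the spectrum is also bounded away from $-1$. Therefore $K$ is geometrically ergodic.

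### 4.3. Conclusion: proof of Theorem 3

With positive probability, $X_0=\dots=X_{k_0^7}=o$ and the next state is $(k_0,1)$, which is a clock point. We condition on this event.

From then on, we compare the algorithm with an *ideal walk*. This walk refuses proposals to $o$, backward proposals within clocks, and proposals to return to the previous path. It accepts all others. As long as they agree, the two processes use the same proposals. Each proposal comes with an independent uniform variable, which the algorithm uses for its acceptance test.

The times $\tau_k$ that the ideal walk spends in the paths are independent, and
$$\mathbb E\,\tau_k=\bar\tau_k+O(1),\qquad\operatorname{Var}\tau_k=O(k^7).\tag{14}$$
For a clock, this holds because $\tau_k$ is a sum of $k^5$ independent geometric variables with parameter $a_k$. For a slide, the passage times from $i$ to $i+1$ before the exit points are independent. They have mean $(1-(b/a)^i)/(a-b)$, and they are dominated by the passage time of the biased walk on $\mathbb Z$, which has exponential tails. Once the exit points are reached, each visit to them ends the path with probability $1/4$, and the returns to them are dominated by the same passage time. The remaining time therefore has a bounded second moment, and (14) follows.

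Consider the following bad events for the ideal walk, for each $k\ge k_0$.

1. For some $i$, $\big|\sum_{l\le k,\ j_l=i}(\tau_l-\bar\tau_l)\big|>k^5$.
2. In path $k$, the walk refuses a backward proposal, within a clock or to the previous path.
3. Path $k$ is a slide, and the walk reaches its last point.
4. Path $k$ is a clock, and some proposal to $o$ made from it has a uniform variable at most $e^{-k}$.

By (14) and Chebyshev's inequality, the first has probability $O(k^{-2})$. The second has probability $O(k^{-8})\,\mathbb E\tau_k=O(k^{-2})$. The last two have probabilities at most $(3/4)^{k-1}$ and $e^{-k}\,\mathbb E\tau_k$. So for large $k_0$, with probability at least $1/2$, no bad event ever occurs. We work on that event.

While the ideal walk is in path $k$, its counts are $\bar\nu_k+O(k^6)$. We have $k_0^7+\epsilon s_k\ge\epsilon(k_0^7+s_k)\ge\epsilon k^7/(7d)$. By (12), for large $k_0$ its counts and the corresponding penalties satisfy
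$$\frac{\nu_t(1)}t-\phi_1\ge c:=\frac{\epsilon(1-\phi_1)}2,\qquad h_t(1)-h_t(i)\ge k\quad(i\ne1).\tag{15}$$

We check by induction on time that the algorithm follows the ideal walk. Moves within a path are always accepted. By (15), a proposal to $o$ from clock $k$ has acceptance probability at most $e^{-k}$, so it is rejected. The other proposals that the ideal walk would refuse are never made. When the exit from path $k$ is proposed, the penalty is $\bar h_{k+1}+O(k^5)$. Since $\pi$ increases along the path, (13) shows that the acceptance ratio is then at least
$$k^{-9}\exp\big(k^{11/2}-O(k^5)\big)\ge1,$$
so the exit is accepted.

The first inequality in (15) therefore holds for the algorithm at all times after it leaves $o$. It also holds during the initial stay at $o$, when $\nu_t(1)=t$. Hence $T_c=\infty$ with positive probability. ∎

## 5. Illustration of Theorem 1 on standard samplers

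**Proposition 10.**

(a) *If $\mathcal X$ is finite, or $K$ is uniformly ergodic, then $\gamma_c=\infty$.*

(b) *If $KV\le(1-\lambda)V$ outside a petite set, for some measurable $V:\mathcal X\to[1,\infty)$ and $\lambda\in(0,1)$, then $\Lambda\ge\lambda$.*

(c) *Let $\mathcal X=\mathbb R^n$, and let $\log\pi$ be $C^2$ with bounded Hessian and $|\nabla\log\pi(x)|\to\infty$ as $|x|\to\infty$. For a nondegenerate Gaussian random walk proposal, $\gamma_c=\infty$.*

*Proof.* (a) The whole space is petite. For finite spaces this follows from irreducibility. For uniformly ergodic kernels, some power of $K$ is minorized on all of $\mathcal X$ (Meyn and Tweedie, 2009, Theorem 16.0.2).

(b) Let $u(x,y)$ be $\log(V(x)/V(y))$ truncated to $[-A,A]$, where $A=1+\log(1/\lambda)$. It vanishes on the diagonal, so $K$ may replace $K^\circ$ in (4). Both inequalities then follow from
$$u(x,y)\ge1-\frac{V(y)}{V(x)},\qquad e^{u(y,x)}\le\frac{V(y)}{V(x)}+\lambda.$$

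(c) The density of $K^\circ$ is positive and continuous, so $K$ is irreducible and balls are petite. Fix $A>0$. By Taylor's formula, the probability of proposing $y$ with $r(x,y)\ge e^A$ tends to $1/2$ as $|x|\to\infty$. It is thus at least $1/3$ outside some ball. Take $u=A\mathbf 1\{r\ge e^A\}-\log6$. Outside the ball, the first integral in (4) is at least $A/3-\log6$. A move from $x$ to $y$ with $r(y,x)\ge e^A$ is accepted with probability at most $e^{-A}$, so
$$\int K^\circ(x,dy)\,e^{u(y,x)}\le\frac{1+1}6\le K^\circ(x,\mathcal X).$$
This is the second inequality in (4). Let $A\to\infty$. ∎

Part (a) covers every irreducible local dynamics of a finite spin system, with any bins, frequencies and step size. It also covers the setting of Jacob and Ryder (2014), where $K(x,\cdot)$ is bounded below by a fixed multiple of $\mu$. In particular, their rationality assumption is not needed.

Their theorem for two bins allows an update that moves $h(1)-h(2)$ by $+a$ in the first bin and by $-b$ in the second. This is (1) with $\gamma=(a+b)/2$ and $\phi_1=b/(a+b)$, so Theorem 1 contains it for both updates that they consider.

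## 6. Discussion

The orders in $t$ in Corollary 2 cannot be improved in general. The quantity $\nu_t(1)-t\phi_1$ moves by at least $\phi_{\min}$ at every step, so the mean error is never $o(1/t)$.

The logarithm is needed whenever the probability of proposing in $\mathcal X_1$ is bounded below on $\mathcal X_1$, as it is for Jacob and Ryder. By Corollary 2, for all large $k$ the chain visits $\mathcal X_1$ during $[k^2,k^2+k]$. For small $\epsilon$, the first such visit is followed by $\lfloor\epsilon\log k\rfloor$ consecutive visits with conditional probability at least $1/k$. The conditional Borel–Cantelli lemma then gives $\limsup_t|\nu_t(1)-t\phi_1|/\log t>0$.

Lemmas 4–8 use only the invariance of $\pi_h$ under $K_h$ and the properties in Lemma 4(a). These also hold for MH kernels without proposal densities (Tierney, 1998), such as single particle moves in a continuous system. For these kernels, Theorem 1(i) holds when $X_0$ has a density with respect to $\pi$, and Theorem 1(ii) holds when that density is bounded.

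Theorem 3 shows that geometric ergodicity alone does not make the algorithm stable. Borkar et al. (2021) found a related failure, of moment bounds, in linear stochastic approximation with geometrically ergodic noise.

Our threshold is sharp over the class of kernels with a given lower bound on $\Lambda$. A particular kernel may behave well above it, and our counterexample uses asymmetric proposals. The constants $C$ and $\alpha$ come from the induction in Lemma 6 and are not useful numerically. Finally, our results concern visit frequencies and the completion of the stages. Convergence of the penalties as the step size decreases also depends on the schedule, and is not addressed here.
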